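\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\PGor}{PGor}
\DeclareMathOperator{\ACM}{ACM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Gorenstein liaison of general points]{Gorenstein Liaisons and Biliaisons of General Points in Projective $N$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

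\begin{abstract}
Hartshorne, Sabadini and Schlesinger proved that $n\geq 56$ general points of $\PP^3$ cannot be linked or bilinked in one step to a smaller scheme. We show that the smallest scheme $G$-linked to $n$ general points of $\PP^3$ has degree $5n-O(n^{2/3})$, and we find this degree exactly for infinitely many $n$. We show that a strictly descending biliaison exists precisely when $2\leq n\leq 19$. We also extend both parts of their theorem to $\PP^N$ for every $N\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of points in the plane can be reduced to a single point by links that lower the degree. For Gorenstein liaison in higher codimension this statement splits into two questions: whether a chain of links exists, and how the degree behaves along it. The first was recently answered by Somasundaram \cite{So}, who proves that every zero-scheme in $\PP^N$ is glicci. This paper is about the second, and does not use his result.

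Hartshorne, Sabadini and Schlesinger \cite[7.2 and 7.4]{HSS} showed that $n\geq56$ general points of $\PP^3$ have neither a strictly descending $G$-link nor a strictly descending elementary biliaison. Their remarks \cite[7.3, 7.5, 7.6]{HSS} lower the bound to $48$ for links and to $43$ for biliaisons, and settle several smaller values. Later Eisenbud, Hartshorne and Schreyer \cite{EHS} found by computer all direct links between two \emph{general} sets of points in $\PP^3$. These results leave open how far up the first link of a large general set has to go. It turns out that, to first order, no arithmetically Gorenstein (AG) scheme does better than a complete intersection. The base field has characteristic zero throughout.

\begin{thm}[Theorem \ref{five}]
Let $\lambda(n)$ be the least degree of a scheme $G$-linked to a general set of $n$ points in $\PP^3$. For $n\geq284$,
$$5n-6(6n)^{2/3}<\lambda(n)<5n.$$
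If $n=\binom{q+3}{3}-3$ with $q\geq11$, then $\lambda(n)=q^3-n$, and the only AG scheme giving this value is the complete intersection of three surfaces of degree $q$ through the points.
\end{thm}

For biliaison we get the exact range. Hartshorne \cite[2.7]{H} reached $n\leq19$ general points from one point by ascending biliaisons, except for $n=17$ and $n=19$. We supply these two cases and exclude all larger $n$.

\begin{thm}[Theorem \ref{nineteen}]
A general set of $n\geq2$ points in $\PP^3$ has a strictly descending elementary biliaison if and only if $n\leq19$.
\end{thm}

The proofs in \cite{HSS} rest on dimension formulas for arithmetically Cohen--Macaulay (ACM) schemes of codimension $2$ and AG schemes of codimension $3$. Such formulas are not available in higher codimension. Nevertheless both halves of the theorem hold in every $\PP^N$.

\begin{thm}[Corollary \ref{nobil} and Theorem \ref{nolink}]\label{introN}
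Let $W$ be a general set of $n$ points in $\PP^N$, $N\geq3$.
\begin{enumerate}
\item[(a)] If $n\geq\binom{N+3}{3}$, or if $N\geq7$ and $n\geq\binom{N+2}{2}$, then $W$ has no strictly descending elementary biliaison.
\item[(b)] If $n\geq\binom{2^{N+3}+N}{N}$, then every scheme $G$-linked to $W$ has degree greater than $(1+2^{-N})n$.
\end{enumerate}
\end{thm}

In all three theorems the linking schemes and the curves are allowed to be singular and nonreduced. The bound in (a) is sharp for $N=3$, and asymptotically sharp as $N\to\infty$ (Example \ref{cone}). We do not claim that the constants in (b) are optimal, but the bound on $n$ has to grow at least exponentially with $N$ (Example \ref{fat}).

Section 2 puts the known dimension formulas into closed form. Section 3 uses Pfaffians to bound the number of general points on certain AG schemes for which the count of parameters is too weak. In Section 4 we prove an inequality for the degree and genus of a curve carrying a descending biliaison. Sections 5 and 6 treat points in $\PP^3$ and in $\PP^N$.

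\section{The $h$-vector and the dimension of families}

Notation: $\Bbbk$ is an algebraically closed field of characteristic zero, $R$ is the coordinate ring of $\PP^N$, and $R_X=R/I_X$. For an ACM scheme $X$ we write $h_X$ for the $h$-vector, $b(X)$ for the last degree in which $h_X$ is nonzero, and $s(X)$ for the initial degree of $I_X$.

If zero-schemes $W$ and $W'$ are $G$-linked by the AG scheme $Z$, then $\deg W+\deg W'=\deg Z$, and every AG zero-scheme properly containing $W$ gives such a link. We say $W$ has a \emph{strictly descending elementary biliaison} on the ACM curve $C\supset W$ if $\ii_{W,C}\cong\ii_{W',C}(-a)$ for some zero-scheme $W'\subset C$ and some height $a\geq1$. A \emph{general} set of $n$ points is one in a suitable nonempty open subset of $(\PP^N)^n$. Once the degrees are bounded, the conditions we consider involve finitely many Hilbert functions, so they are constructible.

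Until the end of Section 3 we take $N=3$, and put $\beta(s)=\binom{s+3}{3}$. Let $\PGor(h)$ be the family of AG zero-schemes with $h$-vector $h$, degree $d$, and invariants $b$ and $s$. Set
$$m=[b/2],\qquad k_i=h(i)-h(i-1),\qquad \ell_i=b+1-2i\qquad(i\in\Z).$$
Since $h$ is symmetric, $k_{b+1-i}=-k_i$ and $d=\sum_{i=0}^m\ell_ik_i$. By Stanley's theorem (see \cite[2.8]{HSS}),
\begin{equation}\label{stanley}
k_i=i+1\ \text{ for }0\leq i\leq s-1,\qquad s\geq k_s\geq\dots\geq k_m\geq0.
\end{equation}
Let $\mu(h)$ be the largest $n$ such that $n$ general points lie on a member of $\PGor(h)$. Clearly $3\mu(h)\leq\dim\PGor(h)$ and $\mu(h)\leq\beta(s)-1$.

Conca and Valla \cite{CV} express $\dim\PGor(h)$ in terms of $h$. We deduce the form we need from the recursion of \cite{HSS}.

\begin{prop}\label{dimG}
We have
$$\dim\PGor(h)=\sum_{i=0}^mk_i(\ell_i+4-k_{i-2})+T,\qquad
T=\begin{cases}k_m(k_{m-1}-2)&\text{if $b$ is even,}\\ k_m(k_m-1)/2&\text{if $b$ is odd.}\end{cases}$$
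\end{prop}

\begin{proof}
By antisymmetry of $k$ the right side equals
$$\Phi(h)=d-\tfrac12\sum_{i\in\Z}k_ik_{i+2}+L(h),$$
where $L(h)=2h(m)+2h(m-1)$ for $b$ even and $L(h)=\frac12(7h(m)+h(m-1))$ for $b$ odd. Let $h_{p,t}$ be the $h$-vector of a complete intersection of type $(p,t)$, $p\leq t$. One finds $\Phi(h_{1,1})=3$, $\Phi(h_{1,t})=t+4$ for $t\geq2$, and $\Phi(h_{p,t})=pt+3p+2-\varepsilon$ for $p\geq2$, where $\varepsilon$ is $1$ if $p=t$ and $0$ otherwise. These are the dimensions listed in \cite[5.4]{HSS}, which settles the case $s=1$.

For $s\geq2$ put $t=b+2-s$ and write $h(i)=h'(i-1)+h_{s,t}(i)$. The terms $d$ and $L$ are additive. The mixed part of $\frac12\sum k_ik_{i+2}$ is
$$\sum_{i=0}^{s-1}(k'_{i+1}+k'_{i-3})=h'(s)-1+h'(s-4)=h'(s)+h'(t)-1.$$
So $\Phi(h)=\Phi(h')-h'(s)-h'(t)+st+3s+3-\varepsilon$. By \cite[5.3]{HSS}, $\dim\PGor(h)$ satisfies the same recursion.
\end{proof}

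Given integers $s\geq\kappa_1\geq\dots\geq\kappa_u=f\geq0$ with $u\geq1$, we define
\begin{equation}\label{defU}
U(s,\kappa)=2s(s+2)+\sum_{z=1}^u\kappa_z(s+2+z-\kappa_z)+(s+u-f)\binom f2+2\binom{f+1}3.
\end{equation}

\begin{prop}\label{dimC}
For $s\geq1$, the family $\ACM(\tilde h)$ of ACM curves in $\PP^3$ with $h$-vector $\tilde h=\{1,2,\dots,s,\kappa_1,\dots,\kappa_u,f-1,f-2,\dots,1\}$ has dimension at most $U(s,\kappa)$.
\end{prop}

\begin{proof}
By \cite[5.5]{HSS}, deleting the entry in degree $s-1$ from the $h$-vector of an ACM curve lowers the dimension by $4s+\sum_{i\geq s+2}\tilde h(i)$. By induction, starting from a line,
$$\dim\ACM(\tilde h)=4\sum_i\tilde h(i)+\sum_{i\geq2}\tilde h(i)\bigl(i-1-\tilde h(i-2)\bigr).$$
Writing $\kappa_z=\tilde h(s-1+z)$ for all $z\geq-1$, this is $2s(s+1)+\sum_{z\geq1}\kappa_z(s+2+z-\kappa_{z-2})$. Replace $\kappa_{z-2}$ by $\kappa_z$ for $z\leq u$, and by $\kappa_z+2$ for $z>u$. Only the terms $z=1$ and $z=u+1$ can decrease, each by at most $s$. The terms with $z>u$ now add up to
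$$\sum_{t=1}^f(f-t)(s+u-f+2t)=(s+u-f)\binom f2+2\binom{f+1}3.\qedhere$$
\end{proof}

\section{AG zero-schemes lying on ACM curves}

If $k$ falls slowly at some place, the low degree equations of the AG scheme define a curve, possibly together with a surface. This limits the number of general points.

\begin{prop}\label{slow}
Suppose $s\leq j\leq m$ and $k_j-k_{j+1}\in\{0,1\}$. Put $u=j-s+1$ and $\kappa_z=k_{s-1+z}$ for $1\leq z\leq u$. Then $2\mu(h)\leq U(s,\kappa)$.
\end{prop}

\begin{proof}
Let $Z\in\PGor(h)$ and $c=b+3$. By \cite{BE}, $I_Z$ is minimally generated by the submaximal Pfaffians $\Pf_i$ of an alternating matrix $M$. If their degrees are $a_1\leq\dots\leq a_{2r+1}$, then $M_{il}$ has degree $c-a_i-a_l$, which is positive for $i+l\leq2r+3$ (see the proof of \cite[5.1]{HSS}), and
\begin{equation}\label{series}
(1-t)^2\sum k_it^i=1-\sum t^{a_i}+\sum t^{c-a_i}-t^c.
\end{equation}
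Let $P=\{i:a_i\leq j+1\}=\{1,\dots,p\}$ and $Q=\{i:c-a_i\leq j+1\}$. These sets are disjoint because $b\geq2j$. Let $O$ be the set of remaining indices. For degree reasons $M_{QQ}=0$ and $M_{QO}=0$, while the entries of $M_{PO}$ have positive degree. Adding the coefficients of (\ref{series}) up to degree $j+1$ gives
$$\rho:=p-|Q|=1+k_j-k_{j+1}\in\{1,2\}.$$

In the expansion of $\Pf_i$ for $i\in P$, every index in $Q$ must be paired with one in $P$. Hence these $p$ Pfaffians are, up to sign, the maximal minors of a $p\times(p-1)$ matrix $B$ multiplied by a nonzero form $F$, as follows.
\begin{itemize}
\item If $\rho=1$, then $B=M_{PQ}$ and $F=\Pf(M_{OO})$.
\item If $\rho=2$, let $\pi$ be the column of signed submaximal Pfaffians of $M_{OO}$. Then $F$ is the greatest common divisor of its entries, and $B=(M_{PQ}\mid M_{PO}\pi/F)$.
\end{itemize}

Now let $M_{PQ}$ and $M_{PO}$ vary, keeping $M$ alternating and the other blocks fixed. For $p\geq2$ we claim the minors of the general $B$ have no common factor. List the columns of $M_{PQ}$ by decreasing index. The entries in positions $(i,i)$ and $(i+1,i)$ then have positive degree. Also, each entry of $M_{PO}\pi/F$ can independently be made zero, or prime to any given nonzero form. So we can make $B$ bidiagonal with pairwise coprime entries. Its first and last minors are then coprime, which proves the claim. By the Hilbert--Burch theorem the general $B$ defines an ACM curve $C$. If $p=1$ we take $C=\emptyset$.

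Let $a=\deg F$. The syzygies of $FI_C$ have degrees $c-a_i$ for $i\in Q$, and when $\rho=2$ there is one more, of degree $\geq j+2$. Comparing with (\ref{series}),
$$k_i=\min(i+1,a)+h_C(i-a)\qquad\text{for }0\leq i\leq j+1.$$
From degree $j-a$ on, $h_C$ is zero if $\rho=1$, and falls by one at each step until it vanishes if $\rho=2$. By Proposition \ref{dimC}, $C$ moves in a family of dimension at most $U'=U(s-a,\kappa_1-a,\dots,\kappa_u-a)$. When $C=\emptyset$ we have $s=\kappa_u=a$ and $U'=0$. The first and last terms of (\ref{defU}) are superadditive functions of $s$ and $f$, and the other terms do not increase when $a$ is subtracted from $s$ and from all the $\kappa_z$. Therefore
$$U(s,\kappa)-U'\geq2a(a+2)+2\binom{a+1}3=2(\beta(a)-1).$$
A surface of degree $a$ contains at most $\beta(a)-1$ general points, and $C$ at most $U'/2$. So if $2n>U(s,\kappa)$, the $n$-tuples lying on unions $V(F)\cup C$ of these finitely many numerical types are contained in a proper closed subset $\Sigma\subset(\PP^3)^n$.

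Near the original matrix, the Pfaffians of the varying matrix define a finite flat family whose general member is contained in such a union. The $n$-fold fibre product of this family is also flat. Hence every $n$-tuple of points of $Z$ is a limit of $n$-tuples on general members, and so lies in $\Sigma$.
\end{proof}

\section{Curves carrying a descending biliaison}

In this section $N\geq3$ is arbitrary. We first dispose of nonreduced curves, by a construction in the spirit of Kustin--Miller unprojection \cite{KM}.

\begin{lemma}\label{reduced}
If a reduced zero-scheme $W$ has a strictly descending elementary biliaison on the ACM curve $C$, then it has one of height $1$ on $C$, and $C$ is reduced.
\end{lemma}

\begin{proof}
If the height is $a$, multiply $\ii_{W',C}$ by a general form of degree $a-1$ to get height $1$. Then there is a unit $\theta$ of degree $-1$ in the total quotient ring of $R_C$ such that $\theta I\subset R_C$, where $I=I_W/I_C$. Consider the graded ring
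$$B=R_C[X]/(1-\theta X)I[X],\qquad\deg X=1.$$
If $XG=(1-\theta X)f$ with $f\in I[X]$, then $f(0)=0$, so $G\in(1-\theta X)I[X]$. Thus $X$ is a nonzerodivisor on $B$. Since $B/XB=R_W$ is reduced, any homogeneous nilpotent of $B$ is $X$ times a nilpotent of lower degree. Hence $B$ is reduced. The substitution $X\mapsto\theta^{-1}$ shows that $R_C\to B$ is injective.
\end{proof}

Let $K$ be the algebraic closure of the function field of $(\PP^N)^n$, and call the tautological $n$ points of $\PP^N_K$ the \emph{generic} set. By constructibility, a general set has a strictly descending biliaison if and only if the generic set has one over $K$.

\begin{thm}\label{ineq}
Suppose the generic set $W$ of $n$ points in $\PP^N$ has a strictly descending elementary biliaison on an ACM curve $C$ of degree $d$ and arithmetic genus $g$, with $c$ irreducible components. Then
$$(N-2)(n-1)+g+c\leq Nd.$$
\end{thm}

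The idea is that $\theta^{-1}$ lifts $C$ to a curve in $\PP^{N+1}$ whose hyperplane section consists of general points. As in Perrin's work on interpolation \cite{P}, this forces the normal bundle, twisted by $-1$, to have no $H^1$. Most of the proof goes into finding a substitute for this bundle when $C$ is singular.

\begin{proof}
By Lemma \ref{reduced}, $C$ is reduced, and there is a rational section $\theta$ of $\coo_C(-1)$, nonzero on each component, with $\theta\ii_{W,C}\subset\coo_C(-1)$. Let $\nu:\tilde C\to C$ be the normalization and $K(C)$ the ring of rational functions. Let $e_p$ and $r_p$ be the multiplicity and the number of branches at $p\in C$. Put $x=(x_0,\dots,x_N)$ and $\xi=\theta x\in K(C)^{N+1}$. We use affine coordinates $y_i=x_i/x_0$, always choosing $x_0$ nonzero at the finitely many points under discussion.

\smallskip
\emph{Step 1: the poles of $\theta$.} Let $\coo'=\mathcal{E}nd(\ii_{W,C})$, so $\coo_C\subset\coo'\subset\nu_*\coo_{\tilde C}$. At a singular point $p\in W$ the maximal ideal $\mathfrak m_p$ is not principal, so $\xi_0\mathfrak m_p\subset\mathfrak m_p$. Let $W_1\subset W$ be the set of smooth points of $C$ at which $\theta$ has a pole, necessarily simple. Then $\theta$ is a global section of
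$$\cL=\coo'(W_1)\otimes\coo_C(-1).$$
Since $\theta$ has a pole on every component of $\tilde C$, the set $W_1$ meets every component of $C$. So $C^\circ=C\setminus W_1$ is affine. Multiplication by a general $f\in\mathfrak m_p$ embeds $\coo'_p/\coo_p$ in $\coo_p/(f)$, which has length $e_p$. Hence
\begin{equation}\label{chiL}
\chi(\cL)\leq1-g-d+\sum_{p\in W}e_p.
\end{equation}

\emph{Step 2: normal fields.} Let $\cN$ be the quotient of $\nu^*T_{\PP^N}$ by the saturation of $T_{\tilde C}$. It is a bundle of rank $N-1$ with
$$\chi(\cN)=(N+1)d+(N-3)\chi(\coo_{\tilde C})-\sum_{p\in C}(e_p-r_p).$$
Let $\cA\subset\nu_*\cN$ be the subsheaf of sections that vanish at all points over $W$, and whose values at the points over each $p\notin W$ come from a single vector of $T_p\PP^N$. It is an $\coo'$-module. Its colength at $p\in W$ is $(N-1)r_p$. At $p\notin W$ it is at least $\max(0,(N-1)r_p-N)\geq(N-2)(r_p-1)$. We have $\chi(\coo_{\tilde C})\leq c$, and $\sum(r_p-1)\geq c-1$ because $C$ is connected. Thus
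\begin{equation}\label{chiA}
\chi(\cA)\leq(N+1)d+(N-3)c-(N-2)(n+c-1)-\sum_{p\in W}e_p.
\end{equation}

Let a prime denote the derivative with respect to a function $z$ that is nonconstant on each component. Set $V=K(C)^{N+1}/K(C)\xi'$, a free module of rank $N$ which does not depend on $z$. The differential of $\mathbb A^{N+1}\setminus0\to\PP^N$ induces a surjection $\pi$ from $V$ to the rational sections of $\cN$, with kernel $K(C)\xi$.

Let $\Delta$ be the space of $\Bbbk$-derivations of $K$ that kill the points of $W\setminus W_1$. Because $W$ is generic and the characteristic is zero,
\begin{equation}\label{free}
\Delta\to\bigoplus_{p\in W_1}T_p\PP^N,\qquad\partial\mapsto(\partial p),\qquad\text{is bijective.}
\end{equation}
Extend $\partial\in\Delta$ to a derivation $\tilde\partial$ of $K(C)$. Two extensions differ by a multiple of $d/dz$, so the class $\sigma(\partial)\in V$ of $\tilde\partial\xi$ is well defined. If $z$ is a uniformizer at $q\in\tilde C$ and we take $\tilde\partial z=0$, then $\tilde\partial$ acts on expansions in $K((z))$ coefficient by coefficient. So $\pi\sigma(\partial)$, which is the class of $(\tilde\partial y_1,\dots,\tilde\partial y_N)$, is regular at $q$, and its value comes from the vector $\partial(\nu(q))$. This shows $\pi\sigma(\partial)\in H^0(\cA)$.

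\smallskip
\emph{Step 3: a sheaf of rank $N$.} We define a coherent subsheaf $\cG$ of $V$. On $C^\circ$ it is the $\coo'$-module generated by $\cL x$ and the $\sigma(\partial)$. At $p\in W_1$ take the uniformizer $z=1/\xi_0$. On the component through $p$, each element of $V$ has a unique representative $(0,\xi_0w_1,\dots,\xi_0w_N)$, and we define $\cG_p$ by the condition $w\in z\coo_p^N$. For $\sigma(\partial)$ the vector $w$ is regular at $p$ with value $\partial p$. By (\ref{free}), $\cG|_{C^\circ}$ has rank $N$ on every component, so these data do glue. We claim there is an exact sequence
\begin{equation}\label{seqG}
0\to\cL\xrightarrow{\ x\ }\cG\xrightarrow{\ \pi\ }\cA,
\end{equation}
where the last map has cokernel of finite length.

The inclusion $\pi(\cG)\subset\cA$ follows from Step 2 and the definition of $\cG_p$, so only the kernel needs checking. At $p\in W_1$ the class of $\xi$ has $w=zy'$, and $y'(p)\neq0$. So the kernel is $\coo_p\xi=\cL_px$.

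Let $p\in C^\circ$, and suppose $\gamma=\sum a_j\sigma(\partial_j)$, with $a_j\in\coo'_p$, satisfies $\pi\gamma=0$. Adding a multiple of $d/dz$ to $\sum a_j\tilde\partial_j$, we get a derivation $D$ on the components through $p$ with $Dy_i=0$ for all $i$. Then $\gamma$ is the class of $D\xi=(D\xi_0)x/x_0$. For a function $f(y)$ regular at $p$ we have $Df=\sum a_jf^{\partial_j}$, where $f^{\partial}$ is obtained by applying $\partial$ to the coefficients. Since $\partial_jp=0$ when $p\in W$, it follows that $D$ preserves the stalk $\mathfrak n$ of $\ii_{W,C}$ at $p$. For $f\in\mathfrak n$ we get
$$(D\xi_0)f=D(\xi_0f)-\xi_0Df\in\mathfrak n.$$
So $D\xi_0\in\coo'_p$ and $\gamma\in\cL_px$. This proves (\ref{seqG}).

\smallskip
\emph{Step 4: vanishing.} As $C^\circ$ is affine, $H^1(\cG)$ is the cokernel of the map
$$H^0(C^\circ,\cG)\to\bigoplus_{p\in W_1}K((z))^N/zK[[z]]^N$$
given by the vectors $w$. For $i\geq0$ the section $\xi_0^i\sigma(\partial)$ maps to $z^{-i}(\partial p+O(z))$ at every $p\in W_1$. By (\ref{free}) and induction on the order of the poles, the map is onto. So $H^1(\cG)=0$. Since $\xi$ is a nonzero global section of $\cG$, (\ref{chiL}), (\ref{chiA}) and (\ref{seqG}) give
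$$1\leq\chi(\cG)\leq\chi(\cL)+\chi(\cA)\leq1-g+Nd-c-(N-2)(n-1).\qedhere$$
\end{proof}

\begin{corollary}\label{nobil}
A general set of $n$ points in $\PP^N$ has no strictly descending elementary biliaison if $N\geq3$ and $n\geq\binom{N+3}3$, or if $N\geq7$ and $n\geq\binom{N+2}2$.
\end{corollary}

\begin{proof}
Suppose $W$ is generic and $\ii_{W,C}\cong\ii_{W',C}(-1)$, so that $W'$ has degree $n'=n-d$. We have $d=\sum h_C(i)$, $g=1+\sum(i-1)h_C(i)$, $h_C(1)\leq N-1$ and $h_C(2)\leq\binom N2$. Theorem \ref{ineq} gives
\begin{equation}\label{nprime}
(N-2)(n'-1)\leq2d-g-1=\sum(3-i)h_C(i)-2\leq\binom{N+2}2-2.
\end{equation}
If $I_W$ is zero in degree $t$, then so is $I_C$, and hence $I_{W'}$ is zero in degree $t-1$. For $n\geq\binom{N+3}3$ we take $t=3$ and find $n'\geq\binom{N+2}2$, contradicting (\ref{nprime}). For $n\geq\binom{N+2}2$ we take $t=2$ and find $n'\geq N+1$. Then (\ref{nprime}) says $N^2-7N+2\leq0$, so $N\leq6$.
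\end{proof}

\begin{example}\label{cone}
A general set $W$ of $n$ points with $2\leq n\leq\binom{N+1}2+1$ does have a strictly descending biliaison. Let $p=(1:0:\dots:0)\in W$, with $x_0\neq0$ on $W$, and let $C$ be the union of the lines joining $p$ to the other points. Then $R_C=A[x_0]$, where $A$ is the coordinate ring of $n-1$ general points of $\PP^{N-1}$. These impose independent conditions on quadrics, so $A$ agrees with its normalization $\tilde A$ in degrees $\geq2$. Choose $z\in\tilde A_1$ equal to $x_0$ on $W\setminus\{p\}$. Since $zA_+\subset A_+$, the function $1-z/x_0$ is a unit of $\operatorname{End}(\mathfrak m_p)$. Hence $(x_0-z)\ii_{p,C}(-1)=\ii_{W,C}$.
\end{example}

\section{General sets of points in $\PP^3$}

We return to the notation of Section 2, and put
$$\Theta(q)=6q^2+11q-12=6(\beta(q)-3)-q^3.$$

\begin{prop}\label{key}
Let $q\geq11$. Suppose $h$ has degree $d\leq q^3$ and is not the $h$-vector of a complete intersection of type $(q,q,q)$. If $n\leq\mu(h)$ and $n\leq\beta(q)-3$, then $6n-d<\Theta(q)$.
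\end{prop}

\begin{proof}
Note that $\Theta(q)\geq835$. By Proposition \ref{dimG},
$$6n-d\leq\Psi(k):=2\dim\PGor(h)-d=\sum_{i=0}^mk_i(\ell_i+8-2k_{i-2})+2T.$$
By (\ref{stanley}), $k_i\leq k_{i-1}+1$ for $i\leq m$. Put $k^0_i=\min(i+1,\ell_i)$ for $0\leq i\leq m$, and $k^0_i=0$ otherwise. This is the sequence $k_0,\dots,k_m$ of the complete intersection whose three degrees add up to $b+3$ and differ by at most one.

\smallskip
\emph{Case 1: $b\leq23$.} For $i<m\leq11$ the $i$-th term of $\Psi$ is at most $k_i(36-2i-2k_i)$. Maximizing over integers $k_i\leq i+1$ for $i=0,\dots,10$ gives
$$34,\ 60,\ 78,\ 88,\ 90,\ 84,\ 72,\ 60,\ 50,\ 40,\ 32,$$
with sum $688$. The $m$-th term together with $2T$ is at most $7k_m\leq84$ for $b$ even, and at most $k_m(13-k_m)\leq42$ for $b$ odd. So $\Psi(k)\leq772<\Theta(q)$.

\smallskip
\emph{Case 2: $b\geq24$, and $v_i:=k_i-k^0_i\geq0$ for all $i\leq m$.} We have $q^3\geq d\geq\sum\ell_ik^0_i$. The last sum is strictly increasing in $b$, and equals $q^3$ when $b+3=3q$. As type $(q,q,q)$ is excluded, $b+3<3q$. For complete intersections of types $(t,t,t)$, $(t-1,t,t)$ and $(t-1,t-1,t)$ the families have dimensions
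$$3\beta(t)-9,\qquad\beta(t-1)+2\beta(t)-13,\qquad2\beta(t-1)+\beta(t)-13.$$
The corresponding values of $\Psi$ are $\Theta(t)$, $\Theta(t)-3t-10$ and $\Theta(t)-7t-12$. Since $\Theta(q-1)=\Theta(q)-12q-5$, we get
$$\Psi(k^0)\leq\Theta(q)-3q-10\leq\Theta(q)-43.$$
It remains to show that $E=\Psi(k)-\Psi(k^0)$ is at most $42$. Expanding,
$$E=\sum_{i\leq m}\gamma_iv_i-2\sum_{i\leq m}v_iv_{i-2}+2(T-T^0),\qquad\gamma_i=\ell_i+8-2k^0_{i-2}-2k^0_{i+2},$$
where $T^0$ is the value of $T$ for $k^0$. If $v_i\neq0$, then $\ell_i\leq i$, so $k^0_{i-2}\geq\ell_i-1$ and $k^0_{i+2}=\max(\ell_i-4,0)$. For such $i$ with $\ell_i\geq6$ this gives $\gamma_i\leq18-3\ell_i\leq0$. For $\ell_i\leq5$ we have $k^0_{i-2}=\ell_i+4$, because $b\geq24$. So $\gamma_i=-1,-2,-3,-4,-7$ for $\ell_i=1,2,3,4,5$. Moreover $v_m\leq v_{m-1}+3\leq v_{m-2}+6$.

If $b$ is even, then $T-T^0=v_m+v_{m-1}+v_mv_{m-1}$, and
$$E\leq v_m-7v_{m-2}+2v_m(v_{m-1}-v_{m-2})\leq7(v_m-v_{m-2})\leq42.$$
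If $b$ is odd, then $2(T-T^0)=v_m^2+3v_m$, and
$$E\leq v_m(v_m+1-2v_{m-2})\leq v_m(13-v_m)\leq42.$$

\emph{Case 3: $k_j<k^0_j$ for some $j\leq m$.} If $s\leq5$, then $6n\leq6(\beta(5)-1)=330$, so we may assume $s\geq6$. Take the largest such $j$ and put $f=k_j$. Then $j\geq s$, $\ell_j\geq f+1$, and $k_i\geq\ell_i$ for $j<i\leq m$. If $j<m$, it follows that $k_{j+1}\geq\ell_j-2\geq f-1$. If $j=m$, then $f=0$ for $b$ even and $f\leq1$ for $b$ odd, and in both cases $k_{j+1}=0$. So Proposition \ref{slow} applies. In its notation $2n\leq U=U(s,\kappa)$.

Using $\ell_i\geq f+1+2(j-i)$ for $i\leq j$, and $\sum_{i=j+1}^m\ell_i^2=\binom{\ell_j}3$, we have
$$d\geq(f+1+2u)\binom{s+1}2+2\binom{s+1}3+\sum_{z=1}^u\kappa_z(f+1+2u-2z)+\binom{f+1}3.$$
Put $G(s)=\frac12(7s^2+15s)-\frac13(s^3-s)$. Subtracting from $2U$ and collecting terms,
\begin{align*}
2U-d\leq{}&G(s)-\frac f2\bigl((s-f)^2+3s-2f+1\bigr)-\sum_{z=1}^u\kappa_z(2u+2-4z)\\
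&-\sum_{z=1}^u\bigl((s-\kappa_z)^2+\kappa_z(\kappa_z-5)+s+f(\kappa_z-f+1)\bigr).
\end{align*}
The first sum is nonnegative by Chebyshev's inequality, since both factors are nonincreasing in $z$ and the second has sum zero. The terms of the second sum are nonnegative because $s\geq6$. Hence $4n-d\leq G(s)$.

Let $t=\min(s,q)$. As $G(s)-G(s-1)=4+8s-s^2<0$ for $s\geq9$, we have $G(s)\leq G(t)$. Also $n\leq\beta(t)-1$. Therefore
$$6n-d\leq G(t)+2\beta(t)-2=\tfrac12(11t^2+23t)<\Theta(q).\qedhere$$
\end{proof}

\begin{thm}\label{five}
Let $q\geq11$, and let $W$ be a general set of $n\leq\binom{q+3}3-3$ points in $\PP^3$. Every AG zero-scheme $Z$ containing $W$ satisfies
$$\deg Z\geq6n-6q^2-11q+12.$$
Equality holds if and only if $n=\binom{q+3}3-3$ and $Z$ is the complete intersection cut out by the surfaces of degree $q$ through $W$. Consequently $5n-6(6n)^{2/3}<\lambda(n)<5n$ for all $n\geq284$.
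\end{thm}

\begin{proof}
The right side is at most $q^3$, with equality exactly when $n=\beta(q)-3$. So by Proposition \ref{key} the inequality holds, and it is strict unless $n=\beta(q)-3$ and $h_Z$ is of type $(q,q,q)$. For this $n$, the space $(I_W)_q$ has dimension $3$ and defines a complete intersection \cite[6.1]{HSS}. If $h_Z$ is of type $(q,q,q)$, then $(I_Z)_q=(I_W)_q$. So $Z$ lies in that complete intersection, and equals it because the degrees agree.

Given $n\geq284=\beta(10)-2$, take the least $q$ with $n\leq\beta(q)-3$. Then $q\geq11$, and
$$5n-\Theta(q)\leq\lambda(n)\leq q^3-n.$$
By minimality $6n\geq(q+1)^3-(q+1)-12$. This gives $6n>q^3$ and $(6n)^{2/3}\geq(q+1)^2-2$, whence $6(6n)^{2/3}>\Theta(q)$.
\end{proof}

The cases of equality show that the coefficient $6$ in the second term cannot be lowered. We now turn to biliaison. For $n=19$ the next result gives equality in Theorem \ref{ineq}.

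\begin{prop}\label{star}
Let $n=17$ or $19$. A general set of $n$ points in $\PP^3$ is obtained from a general set of $n'=n-10$ points by an elementary biliaison of height $1$ on a smooth ACM curve of degree $10$ and genus $11$.
\end{prop}

\begin{proof}
The family $\ACM(\{1,2,3,4\})$ is smooth and irreducible of dimension $40$ \cite{E}, and its general member is a smooth curve. Let $\cP$ be the space of triples $(C,W',t)$, where $C$ is in this family, $W'$ consists of $n'$ smooth points of $C$ with $H^1(\coo_C(W'+H))=0$, and $t$ is a section of $\coo_C(W'+H)$ whose zero scheme $W$ consists of $n$ distinct smooth points outside $W'$. By Riemann--Roch $h^0(\coo_C(W'+H))=n'$. So $\cP$, if nonempty, is smooth and irreducible of dimension $40+2n'$.

We will find a point of $\cP$ where the differential of $(C,W',t)\mapsto W$ has a kernel of dimension at most $10-n'$. Its rank is then $3n$, so $W$ is general for a general triple. Since the curves pass through $n\geq n'$ general points, $W'$ is general too.

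\smallskip
\emph{The triple.} Let $\PP^3$ be the space of lines in $V=\{x\in\Bbbk^5:\sum x_i=0\}$. Put $p_{ab}=e_a-e_b$, and let $L_{abc}$ be the line through $p_{ab}$, $p_{bc}$, $p_{ca}$. The union $C$ of these ten lines is the double locus of five general planes, so it is ACM with $h$-vector $\{1,2,3,4\}$. At each of the ten points $p_{ab}$ it looks like three coordinate axes. Call $L_{123}$ \emph{free} if $n=19$, and call $L_{123}$, $L_{124}$, $L_{125}$ free if $n=17$. The other $n'$ lines are \emph{marked}, and $W'$ consists of a general point $w_L$ on each marked line $L$.

View $t$ as a rational section of $\coo_C(1)$ with poles in $W'$. It is determined by the ten values $t_{ab}=t(p_{ab})$, which are subject only to $t_{ab}+t_{bc}+t_{ca}=0$ for each free $L_{abc}$. Thus $h^0=n'$ and $h^1=0$. The three values on any marked line are independent. So a general $t$ gives a point of $\cP$, with two zeros on each marked line and one on each free line.

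At a singular point $p$ the three lines span the tangent space, so $t$ has a well defined differential $dt_p\in V^*$. If $L$ is free, the three forms $dt_p$, $p\in L$, lie in the affine plane of linear forms extending $t|_L$. We claim they are not collinear. The derivatives of $t$ along the two other lines through $p$ are affine coordinates for $dt_p$. If such a line is marked, then, for fixed general $t_{ab}$, the derivative is a nonconstant function of its marked point. Indeed, in suitable coordinates on that line, with $p=(1,0)$, $t$ is a fixed linear form plus $\rho(1-w)XY/(X-wY)$ with $\rho\neq0$ fixed. The six lines meeting $L$ are distinct, and at most two are free. So as $W'$ moves, one $dt_p$ sweeps out the plane, a second moves independently of it, and the third can be held fixed. This proves the claim.

\smallskip
\emph{The kernel.} Take a first order deformation of $(C,W',t)$ that fixes $W$. It induces a regular normal field on each line. To see this at a singular point, note that a homomorphism $(xy,yz,zx)\to\coo_C$ sends $xy$ to a function vanishing on the $z$-axis, hence divisible by $x$ on the $x$-axis. The normal field vanishes on $W$, and a line has normal bundle $\coo(1)^2$. So on $L$ it equals $t\,v_L$, where $v_L=0$ if $L$ is marked, and $v_L$ lies in a fixed complement in $V$ of the span of $L$ if $L$ is free.

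Away from the singular points, identify $L$ with its deformation by $x\mapsto x+\epsilon t(x)v_L$. The deformed section becomes $t(1+\epsilon f_L)$. The rational function $f_L$ is regular on $W$ and has at most a simple pole at $w_L$. Near a singular point $p$ the deformed section is the restriction of $\tilde t(1+\epsilon F)$, where $\tilde t$ extends $t$ to $\PP^3$ and $F$ is regular at $p$. So $f_L$ is regular at $p$, and
$$f_L(p)=F_p+dt_p(v_L),$$
with $F_p=F(p)$ independent of $L$. In particular $f_L$ is constant when $L$ is free.

Suppose all ten numbers $F_p$ vanish. On a free line, noncollinearity gives $v_L=0$ and $f_L=0$. On a marked line $f_L$ has three zeros and at most one pole, so it vanishes. Hence the kernel embeds in $\Bbbk^{10}$ by $(F_p)$.

Each marked line imposes one linear relation on its three numbers $F_p$, because $h^0(\coo_L(w_L))=2$. When $w_L$ tends to one of the three singular points, this relation tends to the equality of $F_p$ at the other two. We can thus specialize the relations to
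$$F_{a4}=F_{45}\ \text{ on }L_{a45},\qquad F_{ab}=F_{ac}\ \text{ on }L_{abc},$$
where $(a,b)\in\{(1,2),(2,3),(3,1)\}$ and $c\in\{4,5\}$, omitting the free lines. These equalities are edges of a tree on the ten points. So for general $W'$ the $n'$ relations are independent, and the kernel has dimension at most $10-n'$.
\end{proof}

\begin{thm}\label{nineteen}
For a general set $W$ of $n\geq2$ points in $\PP^3$, the following are equivalent:
\begin{enumerate}
\item[(a)] $W$ has a strictly descending elementary biliaison;
\item[(b)] $n\leq19$;
\item[(c)] $W$ is obtained from a point by strictly ascending elementary biliaisons.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{nobil} shows that (a) implies (b), and (c) trivially implies (a). For $n\neq17,19$, the implication from (b) to (c) is \cite[2.7]{H}. Proposition \ref{star} reduces $n=17$ and $19$ to $n=7$ and $9$.
\end{proof}

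\section{General sets of points in $\PP^N$}

Let $N\geq3$, $S=\Bbbk[x_1,\dots,x_N]$ and $\delta_i=\dim S_i=\binom{i+N-1}{N-1}$. Lacking a formula for $\dim\PGor(h)$, we bound the tangent space. The principle that syzygies of low degree control $J/J^2$ is due to Eisenbud, Huneke and Ulrich \cite{EHU}. In the Gorenstein case it has a short proof.

\begin{lemma}\label{tangent}
Let $h$ be the $h$-vector of an AG zero-scheme $Z\subset\PP^N$ with $s(Z)\geq s\geq1$, and let $b=b(Z)$. Then $b\geq2s-2$, and
\begin{enumerate}
\item[(a)] $\dim\PGor(h)\leq\delta_b+\delta_{b+1}+\dots+\delta_{2b-2s+3}$;
\item[(b)] $h(s-1+i)\geq\delta_{s-1-i}$ for $0\leq i\leq s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=R_Z/x_0R_Z=S/J$ be an Artinian reduction, and put $t=b-s+1$. By symmetry $h(t)=\delta_{s-1}$, so $t\geq s-1$, that is, $b\geq2s-2$.

(a) The scheme of homogeneous ideals with the Hilbert function of $I_Z$ has tangent space $\Hom_R(I_Z,R_Z)_0$ at $I_Z$ \cite[1.6]{HS}. Filtering by powers of $x_0$, we bound its dimension by $\sum_{e\leq0}\dim\Hom_S(J,A)_e$. Since $A$ is Gorenstein, $\Hom_S(J,A)_e$ is dual to $(J/J^2)_{b-e}$, so it has dimension at most $\delta_{b-e}$. It is enough to show that it vanishes for $e<2s-b-3$.

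The space $\Tor^S_2(A,\Bbbk)_j$ is dual to $\Tor^S_{N-2}(A,\Bbbk)_{b+N-j}$. As $N\geq3$, this is zero unless $b+N-j\geq s+N-3$. So the relations of $J$ are generated in degrees $\leq b-s+3$. Given $J\to A$ of degree $e<2s-b-3$, lift the images of the generators to $S$. The generating relations go to elements of $J$ of degree less than $s$, hence to zero. We obtain an element of $\Hom_S(J,S)=S$ of negative degree, which must vanish.

(b) The ratio $h(j)/\delta_j$ is nonincreasing. To see this standard fact, pass to an initial ideal of $J$, and count the pairs $(M/x_l,M)$ with $M$ a monomial of degree $j+1$ outside it, weighted by the exponent of $x_l$ in $M$. This gives $(j+1)h(j+1)\leq(j+N)h(j)$. Since $\delta_{t-i}/\delta_t$ is nondecreasing in $t$,
$$h(s-1+i)=h(t-i)\geq\delta_{s-1}\,\delta_{t-i}/\delta_t\geq\delta_{s-1-i}.\qedhere$$
\end{proof}

\begin{thm}\label{nolink}
Let $W$ be a general set of $n\geq\binom{2^{N+3}+N}{N}$ points in $\PP^N$, $N\geq3$. Every AG zero-scheme $Z$ containing $W$ has degree greater than $(2+2^{-N})n$.
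\end{thm}

\begin{proof}
There are finitely many $h$-vectors of degree $\leq3n$, so we may assume that $h=h_Z$ satisfies $\dim\PGor(h)\geq Nn$. Let $s=s(W)$. Then $s>2^{N+3}$ and
\begin{equation}\label{size}
\frac{s\delta_s}N=\binom{s-1+N}N\leq n<\binom{s+N}N=s\delta_s\Bigl(\frac1N+\frac1s\Bigr)<\frac38s\delta_s.
\end{equation}
Put $\tau=s/2^N>8$, $y=\lceil\tau/2\rceil$ and $x=b-2s-1$. We will use twice that $(N-1)\tau/s\leq1/4$.

Suppose $x<y$, so that $x<\tau/2$. The sum in Lemma \ref{tangent}(a) has $x+5<9\tau/8$ terms, the largest being $\delta_{2s+2x+5}$. As $x+2<3\tau/4$,
$$\frac{\delta_{2s+2x+5}}{\delta_s}=\prod_{i=1}^{N-1}\frac{2s+2x+5+i}{s+i}\leq2^{N-1}\Bigl(1+\frac{3\tau}{4s}\Bigr)^{N-1}\leq2^{N-1}\exp(3/16)<\frac54\,2^{N-1}.$$
Hence $\dim\PGor(h)<\frac{45}{64}s\delta_s<Nn$, a contradiction.

So $x\geq y$. Since $W$ imposes independent conditions on forms of degree $s$, we have $\sum_{i\leq s}h(i)\geq n$, and by symmetry $\sum_{i\geq b-s}h(i)\geq n$. The degrees $s+1,\dots,s+y$ lie between these two ranges, so Lemma \ref{tangent}(b) gives $\deg Z\geq2n+y\delta_{s-2-y}$. As $y+2<7\tau/8$,
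$$\frac{\delta_{s-2-y}}{\delta_s}=\prod_{i=1}^{N-1}\Bigl(1-\frac{y+2}{s+i}\Bigr)\geq1-\frac{7(N-1)\tau}{8s}>\frac34.$$
Thus $\deg Z-2n>\frac38\tau\delta_s>2^{-N}n$, by (\ref{size}).
\end{proof}

In contrast with biliaisons, descending links exist for exponentially many points. The construction below uses the local apolar schemes of Bernardi and Ranestad \cite{BR}.

\begin{example}\label{fat}
For $s\geq1$, a general set $W$ of $n=\delta_s$ points in $\PP^N$ is $G$-linked to a scheme of degree $2sn/N$ supported at one point. This link is strictly descending for $s=[(N-1)/2]$, and then $n\geq\binom{3s}s\geq3^s$.

To see this, place $W$ in $\mathbb A^N=\operatorname{Spec}S$. Let $\mathfrak m$ be the ideal of the origin, and put $r=\dim S/\mathfrak m^s=sn/N$. Split $f\in S$ by degree as $f_{<2s}+f_{\geq2s}$, and set
$$\Lambda'(f)=\sum_{p\in W}f_{<2s}(p),\qquad\Lambda(f)=\sum_{p\in W}f_{\geq2s}(p).$$
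The subspace $\mathfrak m^s$ is isotropic for the bilinear form $\Lambda'(fg)$. So the radical of this form is an ideal $\mathfrak a\supset\mathfrak m^{2s}$ of colength at most $2r$. Let $I\subset S$ be the ideal of $Z=W\cup V(\mathfrak a)$. It has colength at most $n+2r$, and $\Lambda(I)=0$.

Let $S/J$ be the graded Gorenstein algebra defined by the functional $\Lambda|_{S_{2s}}$. Evaluation $S_j\to\Bbbk^W$ is injective for $j\leq s$ and surjective for $j\geq s$. So $J_j=0$ for $j\leq s$, and $S/J$ has length $n+2r$. Since $\Lambda(I)=0$, the forms of top degree of the elements of $I$ lie in $J$. Comparing lengths, they generate $J$. Hence $S/J$ is an Artinian reduction of $R_Z$, and $Z$ is AG of degree $n+2r$.
\end{example}

\section{Conclusion}

In $\PP^3$, strictly descending biliaisons of general points stop at $19$ points, and any chain of $G$-links starting from a large general set begins by multiplying the degree by at least $5-o(1)$. In $\PP^N$, neither kind of descent is possible once the set is large.

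For $N\geq4$ our result on links is much less precise than for $N=3$, and two questions remain. A complete intersection of $N$ hypersurfaces of equal degree links $n$ general points to a scheme of degree $(N!-1+o(1))n$. Is this always asymptotically optimal? Theorem \ref{five} says so for $N=3$, while Theorem \ref{nolink} gives only the factor $1+2^{-N}$ in general. Secondly, let $n_0(N)$ be the largest number of general points of $\PP^N$ having a strictly descending link. Example \ref{fat} and Theorem \ref{nolink} show that $\log n_0(N)$ grows at least linearly and at most quadratically in $N$. What is its true order?

\end{document}
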